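\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\G{\mathbb G}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\HH{\mathbb H}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[Higher order Lempert functions of the symmetrized polydisc]
{The higher order Lempert functions of the symmetrized polydisc are not distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension greater than two, the symmetrized polydisc contains two points whose Kobayashi distance is not attained by any finite chain of analytic discs. So none of its higher order Lempert functions is a distance. We also prove that its Carath\'eodory distance, its inner Carath\'eodory distance and its Kobayashi distance are pairwise different.
\end{abstract}

\maketitle

\section{Introduction}

By Lempert's theorem \cite{Lem}, the Carath\'eodory distance, the Kobayashi distance and the Lempert function of a convex domain are equal. In particular, a single analytic disc computes the Kobayashi distance, although the definition allows arbitrarily long chains of discs. The same is true for the symmetrized bidisc $\G_2$ (see \cite{AY,Cos2}).

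The symmetrized polydisc $\G_n$, $n\ge3$, behaves differently. Nikolov, Pflug and Zwonek \cite{NPZ} showed that two discs may do better than one, so that the Lempert function of $\G_n$ is not a distance. On the infinitesimal level $2n$ discs always suffice (see \cite{KobS}). This suggests the following question:

{\it Is there an $m$ such that chains of $m$ discs compute the Kobayashi distance of $\G_n$?}

Our main purpose is to show that the answer is negative for every $n\ge3$, even if $m$ is allowed to depend on the two points.

We also treat two questions about the Carath\'eodory distance. Nikolov, Pflug, Thomas and Zwonek \cite{NPTZ} proved, with the help of a computer, that it differs from the Kobayashi distance on $\G_3$, and asked about $n\ge4$. Thomas, Trao and Zwonek \cite{TTZ} separated the Carath\'eodory--Reiffen and Azukawa metrics for all $n\ge3$, and noted that their estimates leave this problem open. We solve it in all dimensions.

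Finally, it was asked in \cite{NPZ} whether the Carath\'eodory distance from the origin equals the inner Carath\'eodory distance from the origin. We show that it does not for $n=3$, and deduce that the Carath\'eodory distance of $\G_n$ is not inner for any $n\ge3$.

\section{Background and results}

Denote by $\D$, $\T$ and $\HH$ the unit disc, the unit circle and the upper half-plane. Let $p_\D$ and $p_\HH$ be the Poincar\'e distances, normalized by $p_\D(0,r)=\tanh^{-1}r$. The components of $\sigma_n=(\sigma_{n,1},\dots,\sigma_{n,n}):\C^n\to\C^n$ are the elementary symmetric polynomials, and $\G_n=\sigma_n(\D^n)$. We write $e_1,\dots,e_n$ for the standard basis of $\C^n$.

For a domain $D\subset\C^n$, $z,w\in D$ and $X\in\C^n$, put
\begin{align*}
c_D(z,w)&=\sup\{p_\D(f(z),f(w)):f\in\mathcal O(D,\D)\},\\
\gamma_D(z;X)&=\sup\{|f'(z)X|:f\in\mathcal O(D,\D),\ f(z)=0\},\\
\tilde k_D(z,w)&=\inf\{p_\D(0,\alpha):\varphi\in\mathcal O(\D,D),\ \varphi(0)=z,\ \varphi(\alpha)=w\},\\
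\kappa_D(z;X)&=\inf\{\alpha\ge0:\varphi\in\mathcal O(\D,D),\ \varphi(0)=z,\ \alpha\varphi'(0)=X\}.
\end{align*}
The {\it Lempert function of order $m$} is
$$k_D^{(m)}(z,w)=\inf\Big\{\sum_{j=1}^m\tilde k_D(z^{j-1},z^j):z^j\in D,\ z^0=z,\ z^m=w\Big\}.$$
The Kobayashi pseudodistance $k_D=\lim_m k_D^{(m)}$ is the largest pseudodistance below $\tilde k_D$. If $k_D^{(m)}$ satisfies the triangle inequality, or if $k_D^{(m)}\equiv k_D^{(m+1)}$, then $k_D^{(m)}\equiv k_D$.

The Kobayashi--Buseman pseudometric $\hat\kappa_D(z;X)$ is the infimum of $\sum\kappa_D(z;X_j)$ over all finite decompositions $X=\sum X_j$. It is enough to use $2n$ terms, and $k_D$ is the integrated form of $\hat\kappa_D$ (see \cite{KobS}). The inner Carath\'eodory pseudodistance $c_D^i$ is the infimum of the $c_D$-lengths of curves joining two points. It is the integrated form of $\gamma_D$ (see \cite{JP}).

The domain $\G_n$ is taut \cite{EZ} and $c_{\G_n}$-finitely compact \cite{Cos3}. Hence the above functions are continuous on it, and the infima defining $\kappa_{\G_n}$, $\hat\kappa_{\G_n}$ and $k^{(m)}_{\G_n}$ are attained. By \cite{KobM},
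\begin{equation}\label{der}
\lim_{t\to0}\frac{k_{\G_n}(0,tX)}{|t|}=\hat\kappa_{\G_n}(0;X).
\end{equation}

Let $\pi_\lambda(z)=(\lambda z_1,\lambda^2z_2,\dots,\lambda^nz_n)$. Any $f\in\mathcal O(\G_n,\D)$ has a homogeneous expansion $f=\sum f^{[j]}$, where $f^{[j]}$ is a polynomial with $f^{[j]}\circ\pi_\lambda=\lambda^jf^{[j]}$. The Cauchy inequalities give $|f^{[j]}|\le1$ on $\overline{\G_n}$.

For $\lambda\in\T$, the mapping $p_{n,\lambda}$ with components
$$\frac{(n-j)z_j+\lambda(j+1)z_{j+1}}{n+\lambda z_1},\qquad 1\le j\le n-1,$$
sends $\G_n$ to $\G_{n-1}$ (see \cite{Cos3}). Following \cite{NPZ}, let $p_{\G_n}(z,w)$ be the maximum of $p_\D(f(z),f(w))$ over all compositions $f=p_{2,\lambda_1}\circ\dots\circ p_{n,\lambda_{n-1}}$. The composition with all $\lambda_j$ equal to $\lambda$ is
$$f_\lambda(z)=\frac{\sum_{j=1}^njz_j\lambda^{j-1}}{n+\sum_{j=1}^{n-1}(n-j)z_j\lambda^j}.$$
In particular,
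\begin{equation}\label{mean}
\frac{1+f_{-1}(\sigma_n(t))}{1-f_{-1}(\sigma_n(t))}=\frac1n\sum_{j=1}^n\frac{1+t_j}{1-t_j}.
\end{equation}

If $k$ divides $n$, then $\gamma_{\G_n}(0;e_k)=\kappa_{\G_n}(0;e_k)=k/n$, and otherwise $\hat\kappa_{\G_n}(0;e_k)>k/n$ (see \cite{NPZ}). In the second case even $\gamma_{\G_n}(0;e_k)>k/n$, which implies that $p_{\G_n}\not\equiv c_{\G_n}$ for $n\ge3$ (see \cite{NPTZ}). Our result is the following.

\begin{theorem} Let $n\ge3$.

(a) Every neighborhood of $0$ in $\G_n$ contains points $z,w$ such that
$$p_{\G_n}(z,w)=k_{\G_n}(z,w)<k^{(m)}_{\G_n}(z,w)\quad\text{for all }m\ge1.$$

(b) Let $1\le k\le n$. Then $\gamma_{\G_n}(0;e_k)<\hat\kappa_{\G_n}(0;e_k)$ if and only if $k$ does not divide $n$. In this case $c^i_{\G_n}(0,te_k)<k_{\G_n}(0,te_k)$ for all small $t>0$.

(c) $c_{\G_n}\not\equiv c^i_{\G_n}$. Moreover, $c_{\G_3}(0,-Ue_2)<c^i_{\G_3}(0,-Ue_2)$ for all $U<1$ close to $1$.

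In particular, no $k^{(m)}_{\G_n}$ is a distance, and no two of the functions
$$p_{\G_n}\le c_{\G_n}\le c^i_{\G_n}\le k_{\G_n}\le\dots\le k^{(3)}_{\G_n}\le k^{(2)}_{\G_n}\le\tilde k_{\G_n}$$
coincide.
\end{theorem}

\noindent{\bf Remarks.} (i) For $n=2$ all these functions are equal (see \cite{AY}).

(ii) The inequality $\tilde k_{\G_n}\not\equiv k^{(2)}_{\G_n}$ was obtained in \cite{NPZ} with one point at the origin. We do not know whether one can take $z=0$ in (a), nor whether $c_{\G_n}(0,\cdot)\not\equiv c^i_{\G_n}(0,\cdot)$ for $n\ge4$.

(iii) The points in (a) are the ends of a shortest curve whose velocity is everywhere a proper convex combination of the velocities of two complex geodesics. In optimal control such a curve is called a singular arc. The inequalities in (\ref{br}) below are a form of the generalized Legendre condition, and the reduction in Step 4 is a standard idea of that theory (cf. \cite{AS}).
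\medskip

We shall use the theorem of Helton and Vinnikov \cite{HV} in the form given in \cite{LPR} (the Lax conjecture):

\noindent($\ast$) {\it Let $h(t,\xi,\zeta)$ be a real homogeneous polynomial of degree $n$ with $h(1,0,0)=1$. If $h(\cdot,\xi,\zeta)$ has only real roots for all $\xi,\zeta\in\R$, then $h=\det(tI-\xi A-\zeta B)$ for some real symmetric $n\times n$ matrices $A$ and $B$.}

\section{Proofs}

\noindent{\it Proof of Theorem 1 (a).} The Cayley transform $t\mapsto i(1+t)/(1-t)$ induces a biholomorphism of $\G_n$ onto $\Omega=\sigma_n(\HH^n)$, which takes $0$ to $o=\sigma_n(i,\dots,i)$. By (\ref{mean}), $f_{-1}$ corresponds to the function $z_1/n:\Omega\to\HH$. We work in $\Omega$ and write $z=\sigma_n(t)$, $t_j=x_j+iy_j$. For a matrix $M$, let $\sigma_n(M)$ be the value of $\sigma_n$ at the eigenvalues of $M$.
\smallskip

{\it Step 1. If $\varphi\in\mathcal O(\HH,\Omega)$ and $\varphi_1(\zeta)\equiv n\zeta$, then $\varphi(\zeta)=\sigma_n(A+\zeta B)$, where $A,B$ are real symmetric and $B\ge0$.}

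Write $\varphi(\zeta)=\sigma_n(t(\zeta))$. Then $0<\im t_j(\zeta)\le n\im\zeta$. For $x\in\R$, the function
$$u_x(\zeta)=(1+x^2)\sum_{j=1}^n\im\frac1{x-t_j(\zeta)}$$
is positive and harmonic, and $u_x(i)\le C$ with $C$ independent of $x$. By the Harnack inequality, $u_x(\zeta)\le C|\zeta+i|^2/\im\zeta$. Taking $x=\re t_j(\zeta)$, we get $1+x^2\le nC|\zeta+i|^2$. Thus $|t_j(\zeta)|\le C'(1+|\zeta|)$.

It follows that $\im\varphi_j$ tends to $0$ at the real axis. By reflection and Liouville's theorem, $\varphi_j$ is a real polynomial of degree at most $j$. Moreover, the $t_j(\zeta)$ are real for real $\zeta$. So $(\ast)$ applies to
$$h=t^n+\sum_{j=1}^n(-\xi)^j\varphi_j(\zeta/\xi)t^{n-j}.$$
The eigenvalues of $B$ are limits of $t_j(ir)/(ir)$ as $r\to+\infty$, and hence they are nonnegative.
\smallskip

{\it Step 2. Admissible velocities.} For $z\in\Omega$, let $\mathcal V(z)$ be the set of vectors
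$$V=\frac d{dr}\Big|_{r=0}\sigma_n(A+ie^rB),$$
where $A,B$ are Hermitian, $B\ge0$ and $\sigma_n(A+iB)=z$. For such a pair, $\sigma_n(A+\zeta B)\in\Omega$ for all $\zeta\in\HH$. Indeed, the eigenvalues of $A+\zeta B$ lie in $\overline\HH$. An eigenvector with a real eigenvalue would lie in $\ker B$, and would give a real eigenvalue of $A+iB$. Therefore
\begin{equation}\label{half}
\kappa_\Omega(z;V)\le\tfrac12,\qquad V_1=i\im z_1\qquad(V\in\mathcal V(z)).
\end{equation}

We single out two elements of $\mathcal V(z)$. The diagonal matrix $A+iB$ with entries $t_j$ gives a vector $Y_0(z)$. The upper triangular matrix with diagonal entries $t_j$ and entries $2i\sqrt{y_jy_l}$ for $j<l$ gives a vector $Y_1(z)$. In the second case $B$ has rank one, so $\sigma_n(A+\zeta B)$ is affine in $\zeta$ with real coefficients. Thus, as real vector fields,
$$Y_0:\ \dot t_j=i\im t_j,\qquad\qquad Y_1:\ \dot z_j=i\im z_j.$$
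Both are smooth where the $t_j$ are distinct.

Put $E_j=\sigma_{n,j}/\binom nj$ and, for $\lambda\in\R$,
$$\Psi_\lambda(z)=\frac12\left(\frac{\lambda\re z_2}{\binom n2}-\frac{n\im z_3}{\binom n3\im z_1}\right).$$
Since $\sigma_{n,j}(A+\zeta B)$ is a real polynomial of degree at most $j$ whose coefficient at $\zeta^j$ is $\sigma_{n,j}(B)$, we have
\begin{equation}\label{psi}
d\Psi_\lambda(V)=\frac{E_3(B)}{E_1(B)}-\lambda E_2(B).
\end{equation}
Set $\Phi=E_2-E_3/E_1$, so that $d\Psi_1(V)=-\Phi(B)$. If $b_1\ge\dots\ge b_n\ge0$ are the eigenvalues of $B$, then
\begin{equation}\label{newton}
E_1E_2-E_3=\frac2{n^2(n-1)(n-2)}\sum_{j<l}(b_j-b_l)^2\sum_{m\ne j,l}b_m.
\end{equation}
Hence $\Phi(B)\ge0$, with equality only if $B$ is scalar or has rank one.

We claim that there is a $C>0$ with the following property: for any $z$ near $o$ and any $V\in\mathcal V(z)$, there is $\nu\in\{0,1\}$ such that
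\begin{equation}\label{gap}
\|V-Y_\nu(z)\|\le C\,d\Psi_1(Y_\nu(z)-V).
\end{equation}

After a unitary conjugation, $A+iB$ is upper triangular with diagonal $t$. Then $B_{jj}=y_j$, $A_{jj}=x_j$ and $A_{jl}=iB_{jl}$ for $j<l$. In particular, $A$, $B$ and $V$ are uniformly bounded.

Suppose first that $B$ is close to $I$, and let $\delta^2=\sum_{j<l}|B_{jl}|^2$. A principal minor has no terms of degree one in the off-diagonal entries, so $V-Y_0=O(\delta^2)$. Further, $\sigma_{n,2}(B)=\sigma_{n,2}(y)-\delta^2$ and
$$\sigma_{n,3}(B)=\sigma_{n,3}(y)-\sum_{j<l}|B_{jl}|^2\sum_{m\ne j,l}y_m+O(\delta^3).$$
Consequently, as $B\to I$,
$$d\Psi_1(Y_0-V)=\Phi(B)-\Phi(y)=(2+o(1))\,\delta^2\Big/\binom n2.$$
This gives (\ref{gap}) with $\nu=0$.

Suppose next that $b_2$ is small. Diagonalizing $B$, we see that the coefficients of $\sigma_n(A+\zeta B)$ at $\zeta^j$, $j\ge2$, are $O(b_2)$. Hence $V-Y_1=O(b_2)$. On the other hand, $\sigma_{n,2}(B)\ge b_1b_2$ and $\sigma_{n,3}(B)=O(b_2^2)$. So $d\Psi_1(Y_1-V)=\Phi(B)$ is at least a fixed positive multiple of $b_2$, which gives (\ref{gap}) with $\nu=1$.

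For the remaining $B$, the number $\Phi(B)$ is bounded away from $0$, and we may again take $\nu=1$.
\smallskip

{\it Step 3. Let $R(z)=E_3(y)/(E_1(y)E_2(y))$. There are points $a$ arbitrarily close to $o$, with distinct $t_j$, at which}
\begin{equation}\label{R}
Y_1R=0,\qquad Y_1Y_1R<0,\qquad Y_0Y_1R>0.
\end{equation}

We use the coordinates $\tau$ given by $t_j=i(1+\varepsilon\tau_j)$, where $\varepsilon>0$ is small and the $\tau_j$ are distinct. Dilations of $t$ preserve $R$ and $Y_1$, so the field $\dot t=t$ annihilates $Y_1R$. Subtracting this field from $Y_0$, we obtain $Y_0Y_1R=TY_1R$, where $T$ is the field $\dot\tau_j=-i\im\tau_j$.

Along $Y_1$, the derivative of $\prod_l(x-t_l)$ is $\frac12\big(\prod_l(x-t_l)-\prod_l(x-\bar t_l)\big)$. Hence $Y_1$ is given by
$$\dot\tau_j=\frac{\prod_l(2+\varepsilon\tau_j+\varepsilon\bar\tau_l)}{2\varepsilon^nQ'(\tau_j)},\qquad Q(x)=\prod_l(x-\tau_l).$$
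As $\varepsilon\to0$, the field $2^{1-n}\varepsilon^nY_1$ tends to the field $W$ given by $\dot\tau_j=1/Q'(\tau_j)$, that is, by $\dot Q=-1$. By (\ref{newton}), $\varepsilon^{-2}(1-R)$ tends to a positive multiple of
$$N=\sum_{j<l}(\re\tau_j-\re\tau_l)^2.$$
In both cases the convergence is locally uniform with all derivatives. So it suffices to find a point at which
$$WN=0,\qquad WWN>0,\qquad TWN<0.$$
Indeed, $WN$ changes sign there, so $Y_1R$ vanishes at a nearby point for small $\varepsilon$, and the strict inequalities persist.

Let $\omega=e^{2\pi i/n}$, and consider the points
$$\tau_j=u\omega^j+v\omega^{-j},\qquad |u|>|v|.$$
Their coordinates are distinct. Here $Q(x)=L(x,uv)-u^n-v^n$, where the polynomial $L$ is defined by $L(\alpha+\beta,\alpha\beta)=\alpha^n+\beta^n$. Thus $W$ and $T$ are tangent to this family. With $D=u^n-v^n$, we have
$$Wu=\frac u{nD},\quad Wv=-\frac v{nD},\quad Tu=\frac{\bar v-u}2,\quad Tv=\frac{\bar u-v}2.$$
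Since $n\ge3$, we have $N=\frac{n^2}2|u+\bar v|^2$. Hence
$$WN=n\,\frac{|u|^2-|v|^2}{|D|^2}\,\re D.$$
Moreover,
$$WD=\frac{u^n+v^n}{u^n-v^n},\qquad TD=\frac n2\,(u^{n-1}\bar v-v^{n-1}\bar u-D).$$
For $u=e^{i\pi/(2n)}$ and $v=-u/2$ we get $\re D=0$, $WD>0$ and
$$\re TD=-\frac n2\Big(\frac12+\Big(-\frac12\Big)^{n-1}\Big)\sin\frac\pi n<0,$$
as required.
\smallskip

{\it Step 4. A monotone function.} Take $a$ as in Step 3 and put $\lambda=R(a)$. Since $R(o)=1$, we may assume that (\ref{gap}) holds near $a$ and that $\|d\Psi_\lambda-d\Psi_1\|<1/(2C)$ at $a$. The vectors $Y_0(a)$ and $Y_1(a)$ are different by (\ref{R}), and they have the same nonzero first component. So they are linearly independent.

By (\ref{psi}), $Y_1\Psi_\lambda=0$ and $Y_0\Psi_\lambda=E_2(y)(R-\lambda)$. Also, $Y_0R=0$ and $Y_0E_2(y)=2E_2(y)$. Now (\ref{R}) shows that, at $a$,
\begin{equation}\label{br}
\begin{gathered}
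Y_0\Psi_\lambda=Y_1\Psi_\lambda=[Y_0,Y_1]\Psi_\lambda=0,\\
{[Y_0,[Y_0,Y_1]]}\Psi_\lambda=-2E_2(y)\,Y_0Y_1R<0,\\
{[Y_1,[Y_0,Y_1]]}\Psi_\lambda=-E_2(y)\,Y_1Y_1R>0.
\end{gathered}
\end{equation}

Choose real coordinates $(s,\eta)\in\R\times\R^{2n-1}$, centered at $a$, in which $Y_1-Y_0=\partial_s$. Write $Y_0=\alpha\,\partial_s+\beta(s,\eta)\cdot\partial_\eta$. Then $\beta(0,0)\ne0$, and $d\Psi_\lambda(a)=\xi_0\cdot d\eta$ for some $\xi_0\in\R^{2n-1}$. Put $H(s,\eta,\xi)=\xi\cdot\beta(s,\eta)$. By (\ref{br}), at $(0,0,\xi_0)$ we have $H=H_s=0$ and
$$H_{ss}=[Y_1-Y_0,[Y_1,Y_0]]\Psi_\lambda(a)<0.$$

Let $s=s_*(\eta,\xi)$ be the local solution of $H_s=0$. At $(0,\xi_0)$, the function $H(s_*(\eta,\xi),\eta,\xi)$ vanishes and its gradient in $\xi$ is $\beta(0,0)\ne0$. Hence the method of characteristics gives a smooth function $S=S(\eta)$ near $0$ such that
$$H(s_*(\eta,\nabla S),\eta,\nabla S)=0,\qquad\nabla S(0)=\xi_0.$$
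Set $\psi=s-s_*(\eta,\nabla S(\eta))$. Taylor's formula in $s$ yields
$$Y_0S=Y_1S=-g\psi^2$$
with a smooth $g>0$. It follows that $[Y_0,Y_1]S=\partial_s(g\psi^2)$, and then that $[Y_\nu,[Y_0,Y_1]]S=2g\,Y_\nu\psi$ at $a$.

Since $dS(a)=d\Psi_\lambda(a)$, we conclude from (\ref{br}) that
\begin{equation}\label{cross}
Y_0\psi<0<Y_1\psi
\end{equation}
on a neighborhood $\mathcal U$ of $a$. We may assume that $\|dS-d\Psi_1\|\le1/(2C)$ on $\mathcal U$. Then, for $z\in\mathcal U$, $V\in\mathcal V(z)$ and $\nu$ as in (\ref{gap}),
\begin{equation}\label{mono}
dS(V)\le-g\psi^2-\frac1{2C}\|V-Y_\nu(z)\|.
\end{equation}

{\it Step 5. The two points.} By (\ref{cross}), there is a smooth convex combination $Y$ of $Y_0$ and $Y_1$ with $Y\psi=0$. Let $b$ be the point reached from $a$ along $Y$ in a small time $\ell>0$. On this curve $\psi=0$, so $S(b)=S(a)$.

By (\ref{half}), $\hat\kappa_\Omega(\cdot\,;Y)\le1/2$ and $b_1=\re a_1+ie^\ell\im a_1$. Hence
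$$k_\Omega(a,b)\le\ell/2=p_\HH(a_1/n,b_1/n).$$
So $p_{\G_n}=k_{\G_n}=\ell/2$ at the corresponding points of $\G_n$. We take $\ell$ so small that the closed $k_\Omega$-ball with center $a$ and radius $\ell/2$ lies in $\mathcal U$.

Assume that $k^{(m)}_\Omega(a,b)=\ell/2$ for some $m$. Take a chain of discs attaining this value, and omit its trivial links. By the triangle inequality, the images of its nodes under $z_1/n$ lie, in their natural order, on the vertical segment from $a_1/n$ to $b_1/n$. By the Schwarz--Pick lemma, each disc can be parametrized by $\HH$ so that $\varphi_1(\zeta)\equiv n\zeta$.

Step 1 now shows that $a$ is joined to $b$ by finitely many arcs of the form $r\mapsto\sigma_n(A+ie^rB)$, with $r$ increasing. These arcs lie in the above ball, and their velocities are admissible. Since $S(a)=S(b)$, the inequality (\ref{mono}) forces $\psi$ to vanish identically on each arc, and the velocity to equal $Y_0$ or $Y_1$ at each of its points. This contradicts (\ref{cross}).\qed
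\medskip

\noindent{\it Proof of Theorem 1 (b).} If $k$ divides $n$, the two metrics are equal at $(0;e_k)$ by \cite{NPZ}. The last assertion follows from the first one, (\ref{der}) and the continuity of $\gamma_{\G_n}$. So assume that
$$\gamma_{\G_n}(0;e_k)=\hat\kappa_{\G_n}(0;e_k)=:\gamma.$$
We have to show that $k$ divides $n$.

As in \cite[Proposition 3]{NPTZ}, take the homogeneous part $P=f^{[k]}$ of an extremal function $f$. Then $|P|\le1$ on $\overline{\G_n}$, and we may assume that $P'(0)X=\gamma X_k$. Choose a decomposition $e_k=\sum X^j$ with $\sum\kappa_{\G_n}(0;X^j)=\gamma$. Since $\sum P'(0)X^j=\gamma$, there is an $X\ne0$ with $P'(0)X=\kappa_{\G_n}(0;X)$. By the Schwarz lemma, an extremal disc $\varphi$ for $\kappa_{\G_n}(0;X)$ satisfies
$$\varphi(0)=0,\qquad P(\varphi(\zeta))\equiv\zeta.$$
Let $q=P\circ\sigma_n$, $M=\{t\in\overline\D^n:|q(t)|=1\}$ and $w_j=t_j\partial_jq/q$.
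\smallskip

{\it Step 1. We have $M\subset\T^n$, and all $w_j$ are positive on $M$.}

Let $t\in M$, and regard $q$ as a function of the $j$-th variable alone. By the maximum principle and Hopf's lemma, either this function is constant, or $|t_j|=1$ and $w_j(t)>0$. In both cases $w_j(t)\ge0$.

Suppose that it is constant, say for $j=n$. Then $(t_1,\dots,t_{n-1},x)\in M$ for all $x\in\overline\D$. At these points $w_n=0$, and each $w_j$ is a real-valued polynomial in $x$, hence a constant. Taking $x=t_j$ and using the symmetry of $q$, we get $w_j=w_n=0$. This contradicts Euler's identity $\sum w_j=k$.
\smallskip

{\it Step 2. Equations for $\varphi$.} Expressing $q$ through the first $k$ power sums, we obtain
$$t_j\partial_jq=\sum_{l=1}^ka_l(t)\,t_j^l.$$
Here $a_l$ is symmetric and homogeneous of degree $k-l$. The constant $a_k$ is nonzero, because $\partial P/\partial z_k\ne0$.

For a polynomial $g$, put $g^*(t)=\overline{g(1/\bar t_1,\dots,1/\bar t_n)}$. By Step 1, on $M$ we have
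\begin{equation}\label{EL}
qq^*=1,\qquad\sum_{l=1}^ka_lt_j^l=q^2\sum_{l=1}^ka_l^*t_j^{-l}\quad(1\le j\le n).
\end{equation}
We claim that, in addition, any $t\in M$ satisfies
\begin{equation}\label{count}
\#\{t_1,\dots,t_n\}\le2k-1.
\end{equation}
Indeed, the polynomial $W(x)=q(t)^{-1}\sum a_l(t)x^l$ has degree $k$, so it is real at no more than $2k$ points of $\T$. Since $W(0)=0$, the argument principle shows that $W(\T)$ meets $(-\infty,0]$. On the other hand, $W(t_j)>0$ for all $j$.

After clearing denominators, (\ref{EL}) is a system of polynomial equations. So is (\ref{count}), which says that the Vandermonde determinant of any $2k$ coordinates vanishes.

Let a polynomial $g$ vanish on $M$, and write $\varphi(\zeta)=\sigma_n(t(\zeta))$. Consider the values of $g$ at the $n!$ permutations of $t(\zeta)$. Their elementary symmetric functions are holomorphic in $\zeta$. They tend to $0$ as $|\zeta|\to1$, because $t(\zeta)$ approaches $M$. Hence $g(t(\zeta))\equiv0$.

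Similarly, $|\varphi_n(\zeta)|\to1$ as $|\zeta|\to1$, so $\varphi_n\not\equiv0$. Thus $t(\zeta)$ satisfies (\ref{EL}) and (\ref{count}) for all small $\zeta\ne0$.
\smallskip

{\it Step 3. Orders at $\zeta=0$.} The $t_j(\zeta)$ are nonzero Puiseux series of positive order, and $q=\zeta$. The $a_l$ become holomorphic functions of $\zeta$, which vanish at $0$ for $l<k$. The $a_l^*$ become meromorphic functions of $\zeta$.

Let $t_1$ have the least order $\mu$. Since $q$ has order $1$, we have $0<\mu\le1/k$. Therefore the orders of the nonzero terms $\zeta^2a_l^*t_1^{-l}$, $1\le l\le k$, are distinct modulo $\mathbb Z$. By (\ref{EL}), their sum vanishes at $0$, and hence so does each of them. It follows that every $\zeta^2a_l^*$ is holomorphic and vanishes at $0$. Consequently,
$$F(x)=\frac1{a_k}\Big(\sum_{l=1}^ka_lx^{k+l}-\zeta^2\sum_{l=1}^ka_l^*x^{k-l}\Big)$$
is a Weierstrass polynomial of degree $2k$, and $F(t_j)=0$ for all $j$.

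The constant term of $F$ has order $2$. So either $F$ is irreducible, or $F=F_1F_2$, where $F_1,F_2$ are irreducible Weierstrass polynomials whose constant terms have order $1$.

Every irreducible factor of $\prod_j(x-t_j)$ divides $F$. By (\ref{count}), the first case is impossible, and in the second case $\prod_j(x-t_j)$ is a power of one factor, say $F_1$. Then $d=\deg F_1$ divides $n$, and all $t_j$ have order $1/d$.

Finally, $q=\zeta$ gives $k/d\le1$, and $q^*=1/\zeta$ gives $-k/d\le-1$. Hence $k=d$, and $k$ divides $n$.\qed
\medskip

\noindent{\it Proof of Theorem 1 (c).} Say that a pair $z,w\in\G_n$ is {\it divisible} if for any $\theta\in(0,c_{\G_n}(z,w))$ there is an $x\in\G_n$ with
$$c_{\G_n}(z,x)=\theta,\qquad c_{\G_n}(x,w)=c_{\G_n}(z,w)-\theta.$$
By finite compactness, this holds whenever $c_{\G_n}(z,w)=c^i_{\G_n}(z,w)$. In Steps 1--4 we show that the pair $0,-Ue_2\in\G_3$ is not divisible for $U<1$ close to $1$. Step 5 raises the dimension.

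Up to a rotation $\pi_\lambda$, a point $\sigma_3(t)$ with $t\in\T^3$ has the form $(\tau,\bar\tau,1)$. Put $r=|\tau|^2\in[0,9]$. The formula for the discriminant gives
$$\Delta:=\prod_{j<l}|t_j-t_l|^2=27-18r-r^2+8\re\tau^3.$$

{\it Step 1. The extremal polynomial for $\gamma_{\G_3}(0;e_2)$.} Let $P_\beta=\beta z_1^2-z_2$, and set
$$\beta_0=\frac{\sqrt{13}-1}{12},\qquad r_0=\sqrt{13}-2,\qquad M_0=\sqrt{\frac{13\sqrt{13}-35}8}.$$
The constants $\beta_0$ and $M_0$ come from \cite{NPTZ}, where the equality $\gamma_{\G_3}(0;e_2)=1/M_0$ was obtained with a computer. We need a little more, and give a direct proof.

At $(\tau,\bar\tau,1)$ we have
\begin{align*}
|P_{\beta_0}|^2&=r+\beta_0^2r^2-2\beta_0\re\tau^3\\
&=M_0^2-\beta_0\big(\tfrac14-\beta_0\big)(r-r_0)^2-\tfrac14\beta_0\Delta.
\end{align*}
Since $0<\beta_0<1/4$, the maximum of $|P_{\beta_0}|$ on $\overline{\G_3}$ is $M_0$. It is attained at $a=\sigma_3(1,1,e^{i\vartheta})$ and at $\bar a$, where $5+4\cos\vartheta=r_0$ and $0<\vartheta<\pi$.

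For $\xi=a_2/a_1^2$ we find
$$\re\xi=\frac{r_0^2+18r_0-27}{8r_0^2}=\beta_0.$$
Hence, for any complex $\beta\ne\beta_0$,
$$\max_{\overline{\G_3}}|P_\beta|\ge r_0\max\{|\beta-\xi|,|\beta-\bar\xi|\}>r_0|\beta_0-\xi|=M_0.$$

{\it Step 2. An estimate for even extremal functions.} Let $\mathcal F$ be the set of all $f\in\mathcal O(\G_3,\D)$ with
$$f(0)=0,\qquad f\circ\pi_{-1}=f,\qquad|f'(0)e_2|\ge1/M_0.$$
Take $f\in\mathcal F$. By Step 1, $|f^{[2]}|=|P_{\beta_0}|/M_0$. For $z\in\overline{\G_3}$, the quotient $f(\pi_\zeta z)/\zeta^2$ is a holomorphic function of $\zeta^2\in\D$ bounded by $1$. So $|f^{[4]}|\le1-|f^{[2]}|^2$ on $\overline{\G_3}$.

It follows that the polynomial $g(v)=f^{[4]}(\sigma_3(1,1,v))$, of degree at most $4$, vanishes to second order at $e^{\pm i\vartheta}$. Thus $g$ is a constant multiple of $(v^2-2v\cos\vartheta+1)^2$, and $g'(1)=2g(1)$. But symmetry and Euler's identity give $g'(1)=\frac43g(1)$. Hence $g\equiv0$. The symmetric quartic $f^{[4]}\circ\sigma_3$ then vanishes for $t_1=t_2$, so it is divisible by the discriminant, which has degree $6$. Therefore $f^{[4]}\equiv0$.

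Let $F(U,v)=f(v,-U,-Uv)$. Then $F\in\mathcal O(\D^2,\D)$. The Schwarz lemma, applied to the above quotient with $z=(i,-1,-i)$, gives
$$|F(V,i\sqrt V)|\le h(V):=V\,\frac{\mu+V^2}{1+\mu V^2},\qquad0<V<1,$$
where $\mu=(1-\beta_0)/M_0=0.642\ldots<11/17$. Note that $h(1)=1$ and
\begin{equation}\label{ang}
h'(1)=1+2\,\frac{1-\mu}{1+\mu}>\frac{10}7.
\end{equation}

If $V$ is fixed and $U<1$ is close to $1$, then the Carath\'eodory distance in $\D^2$ between $(U,0)$ and $(V,i\sqrt V)$ is $p_\D(V,U)$. For such $U$ and all $f\in\mathcal F$ we get
\begin{equation}\label{up}
\tanh^{-1}|f(-Ue_2)|-\tanh^{-1}U\le\tanh^{-1}h(V)-\tanh^{-1}V.
\end{equation}

{\it Step 3. A better function.} We claim that
$$G(z)=\frac{3(z_1^2-4z_2)+2(z_2^2+z_1z_3)-15z_3^2}{15-2(z_1^2+z_2)-3(z_2^2-4z_1z_3)}$$
belongs to $\mathcal O(\G_3,\D)$.

At the point $\pi_\zeta(\tau,\bar\tau,1)$, with $x=\zeta^2$, we have
$$G=-x\,\frac{x^2-\bar\beta x-\alpha}{1-\beta x-\bar\alpha x^2},\qquad\alpha=\frac{\tau^2-4\bar\tau}5,\quad\beta=\frac{2(\tau^2+\bar\tau)}{15}.$$
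Here $|\beta|<2$. By the Schur--Cohn criterion, the denominator has no zeros in $\D$ provided that $|\bar\beta+\alpha\beta|\le1-|\alpha|^2$. This condition reads
\begin{equation}\label{SC}
2\,|(5-3r)\tau+\bar\tau^2+\tau^4|\le3(\Delta+2r-2).
\end{equation}
Expanding, we find that the square of the right-hand side minus the square of the left-hand side equals
$$\tfrac54\big(7\Delta^2+2(r-1)(r+11)\Delta+(r-1)^3(9-r)\big).$$
This proves (\ref{SC}) for $1\le r\le9$. If $r<1$, then $\Delta\ge27(1-r)$. So the right-hand side of (\ref{SC}) is positive and $7\Delta^2\ge24(1-r)\Delta+9(1-r)^3$, which proves (\ref{SC}) in this case too.

Thus the above function of $x$ is a Blaschke product. On every torus $s\T^3$, $0\le s<1$, the denominator of $G\circ\sigma_3$ does not vanish and $|G\circ\sigma_3|<1$. Letting $s$ decrease to $0$, we see that the winding number of the denominator in each variable is zero. The argument principle, applied to one variable after another, shows that the denominator has no zeros in $\D^3$. The claim follows by the maximum principle.

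The function
$$G(-Ue_2)=\frac{12U+2U^2}{15+2U-3U^2}$$
has value $1$ and derivative $10/7$ at $U=1$. Hence
$$\lim_{U\to1^-}\big(\tanh^{-1}G(-Ue_2)-\tanh^{-1}U\big)=-\tfrac12\log\tfrac{10}7.$$
The right-hand side of (\ref{up}) tends to $-\frac12\log h'(1)$ as $V\to1^-$. By (\ref{ang}), we can fix $V$ so that it is less than $-\frac12\log\frac{10}7$. Then, for all $U<1$ close to $1$, we have $|f(-Ue_2)|<G(-Ue_2)$ for every $f\in\mathcal F$. So no $f\in\mathcal F$ is extremal for $c_{\G_3}(0,-Ue_2)$.
\smallskip

{\it Step 4. For such $U$, the pair $0$, $w=-Ue_2$ is not divisible.}

Let $f$ be extremal for $c_{\G_3}(0,w)$, with $f(0)=0$. Since $\pi_{-1}(w)=w$, we may replace $f$ by $(f+f\circ\pi_{-1})/2$. Then $f'(0)X=X_2f'(0)e_2$ for all $X$.

Assume that the pair is divisible. The points $x$ in the definition satisfy $\tanh^{-1}|f(x)|=c_{\G_3}(0,x)$, by the triangle inequality. Let $\theta\to0$, and let $X$ be a limit point of $x/\|x\|$. We obtain
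$$|X_2|\,|f'(0)e_2|=\gamma_{\G_3}(0;X)>0.$$
The function $P_{\beta_0}/M_0$ shows that $\gamma_{\G_3}(0;X)\ge|X_2|/M_0$. Hence $f\in\mathcal F$, contrary to Step 3.
\smallskip

{\it Step 5. If all pairs in $\G_{n+1}$ are divisible, then so are all pairs in $\G_n$.}

Define affine embeddings $\iota_s:\C^n\to\C^{n+1}$ by $\iota_s(\sigma_n(t))=\sigma_{n+1}(t,s)$. The function $\chi$ given by
$$\chi(\sigma_{n+1}(t))=\exp\Big(-\prod_{j=1}^{n+1}(1-t_j)^{1/(n+1)}\Big)$$
is holomorphic on $\G_{n+1}$ and continuous on its closure. It equals $1$ on $\iota_1(\overline{\G_n})$, and $|\chi|<1$ elsewhere.

We first prove the following claim. {\it Let $x^j,y^j\in\G_{n+1}$ satisfy $x^j\to\iota_1(x)$ with $x\in\G_n$, $y^j\to y'$, and $c_{\G_{n+1}}(x^j,y^j)\to\theta<\infty$. Then $y'=\iota_1(y)$, where $y\in\G_n$ and $c_{\G_n}(x,y)\le\theta$.}

Since $\chi(x^j)\to1$, also $\chi(y^j)\to1$. So $y'=\iota_1(y)$ with $y\in\overline{\G_n}$. Let $g$ be a polynomial with $|g|<1$ on $\overline{\G_n}$, and write $g=\tilde g\circ\iota_1$ with a polynomial $\tilde g$. For large $N$, the function $\chi^N\tilde g$ maps $\G_{n+1}$ into $\D$. Therefore $p_\D(g(x),g(y))\le\theta$.

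If $f\in\mathcal O(\G_n,\D)$ and $0<s<1$, then the homogeneous expansion shows that $f\circ\pi_s$ is a uniform limit of such polynomials on $\overline{\G_n}$. Hence $c_{\G_n}(\pi_sx,\pi_sy)\le\theta$. Letting $s\to1$ and using finite compactness, we obtain the claim.

Now let $z,w\in\G_n$ and $0<\theta<d:=c_{\G_n}(z,w)$. Take $s_j\to1^-$. The distances $c_{\G_{n+1}}(\iota_{s_j}z,\iota_{s_j}w)$ do not exceed $d$, and by the claim they tend to $d$. For large $j$, choose a point dividing the pair $\iota_{s_j}z,\iota_{s_j}w$ at distance $\theta$ from $\iota_{s_j}z$. Apply the claim twice to a convergent subsequence of these points. It gives an $x\in\G_n$ with $c_{\G_n}(z,x)\le\theta$ and $c_{\G_n}(x,w)\le d-\theta$. By the triangle inequality, both are equalities.

By Step 4 and induction, each $\G_n$, $n\ge3$, contains a pair which is not divisible. Hence $c_{\G_n}\not\equiv c^i_{\G_n}$.\qed

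\begin{thebibliography}{99}

\bibitem{AY} J. Agler, N. J. Young, {\it The hyperbolic geometry of the symmetrized bidisc}, J. Geom. Anal. 14 (2004), 375--403.

\bibitem{AS} A. A. Agrachev, Yu. L. Sachkov, {\it Control theory from the geometric viewpoint}, Springer, 2004.

\bibitem{Cos2} C. Costara, {\it The symmetrized bidisc and Lempert's theorem}, Bull. London Math. Soc. 36 (2004), 656--662.

\bibitem{Cos3} C. Costara, {\it On the spectral Nevanlinna--Pick problem}, Studia Math. 170 (2005), 23--55.

\bibitem{EZ} A. Edigarian, W. Zwonek, {\it Geometry of the symmetrized polydisc}, Arch. Math. (Basel) 84 (2005), 364--374.

\bibitem{HV} J. W. Helton, V. Vinnikov, {\it Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem{JP} M. Jarnicki, P. Pflug, {\it Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{KobM} M. Kobayashi, {\it On the convexity of the Kobayashi metric on a taut complex manifold}, Pacific J. Math. 194 (2000), 117--128.

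\bibitem{KobS} S. Kobayashi, {\it A new invariant infinitesimal metric}, Internat. J. Math. 1 (1990), 83--90.

\bibitem{Lem} L. Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{LPR} A. S. Lewis, P. A. Parrilo, M. V. Ramana, {\it The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.

\bibitem{NPTZ} N. Nikolov, P. Pflug, P. J. Thomas, W. Zwonek, {\it Estimates of the Carath\'eodory metric on the symmetrized polydisc}, J. Math. Anal. Appl. 341 (2008), 140--148.

\bibitem{NPZ} N. Nikolov, P. Pflug, W. Zwonek, {\it The Lempert function of the symmetrized polydisc in higher dimensions is not a distance}, Proc. Amer. Math. Soc. 135 (2007), 2921--2928.

\bibitem{TTZ} P. J. Thomas, N. V. Trao, W. Zwonek, {\it Green functions of the spectral ball and symmetrized polydisk}, arXiv:1007.3162.

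\end{thebibliography}

\end{document}
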